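\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Ob}{\overline{\Omega}}

\title{A short proof of boundary localization for Monge--Amp\`ere equations with unbounded right hand side}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}\quad
Savin and Zhang determined the shape of the boundary sections of convex solutions to $\det D^2u\sim d_{\partial\Om}^{-\alpha}$, $0<\alpha<1$, under a quadratic separation condition on $\partial\Om$. We give a short, self-contained proof of their theorem. One explicit barrier, which has the homogeneity of the equation, replaces the normalization of sections, the compactness argument and the induction on the number of degenerate directions.
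\bigskip

\section{Introduction}

Let $\Om\subset\R^n$, $n\ge2$, be a bounded convex domain, and let $d=d_{\partial\Om}$ be the distance to its boundary. This note concerns the behavior near $\partial\Om$ of convex solutions to
$$\det D^2u=f\quad\text{in }\Om,\qquad f\sim d^{-\alpha},\qquad 0<\alpha<1.$$

For a regular positive right hand side, second derivative estimates up to the boundary go back to \cite{I,K,CNS}, with sharp assumptions on the data in \cite{TW}. When $f$ merely lies between two positive constants, Savin \cite{S1} showed that the sections
$$S_h(x_0):=\{x\in\Ob:\ u(x)<u(x_0)+\nabla u(x_0)\cdot(x-x_0)+h\},\qquad x_0\in\partial\Om,$$
are comparable to half-ellipsoids. He treated positive powers of $d$ in \cite{S2}. Negative powers were studied by Savin and Zhang \cite{SZ}, whose main result is the localization theorem below. Le and Savin \cite{LS} later deduced global $C^{1,\gamma}$ and $W^{2,p}$ estimates from it.

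For $x_0\in\partial\Om$ with inner unit normal $\nu_{x_0}$, let $\xi_\tau$ be the component of a vector $\xi$ orthogonal to $\nu_{x_0}$, and put
$$\mathcal E_h(x_0):=\{x:\ |(x-x_0)_\tau|^2+|(x-x_0)\cdot\nu_{x_0}|^{2-\alpha}<h\}.$$

\begin{thm}[Savin--Zhang {\cite[Theorem 1.1]{SZ}}]\label{main}
Let $\alpha\in(0,1)$ and $\lambda,\Lambda,\mu>0$, and let $\Om$ be a bounded convex domain of class $C^2$. Suppose that the convex function $u\in C(\Ob)$ satisfies
$$\lambda d^{-\alpha}\le\det D^2u\le\Lambda d^{-\alpha}\quad\text{in }\Om,$$
$$\mu|x-x_0|^2\le u(x)-u(x_0)-\nabla u(x_0)\cdot(x-x_0)\le\mu^{-1}|x-x_0|^2\quad\text{for all }x,x_0\in\partial\Om.$$
Then
$$\mathcal E_{ch}(x_0)\cap\Ob\subset S_h(x_0)\subset\mathcal E_{c^{-1}h}(x_0)\qquad\text{for all }x_0\in\partial\Om,\quad 0<h\le c,$$
where $c>0$ is determined by $n,\lambda,\Lambda,\alpha,\mu$, $\operatorname{diam}\Om$ and $\|\partial\Om\|_{C^2}$.
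\end{thm}

The proof in \cite{SZ} adapts the method of \cite{S1}, which is also used in the recent work \cite{JLLS}. Sections are normalized by John's lemma, and one passes to limiting solutions with discontinuous boundary values. These are analyzed by induction on the number of directions in which their boundary data degenerate.

Our proof stays at the original scale. Take $x_0=0$, $\nu_0=e_n$ and the tangent plane of $u$ equal to zero. The barriers in \cite[Section 3]{SZ} give $u\ge\mu|x'|^2-Cx_n$. We prove directly the scale invariant bound
\begin{equation}\label{key0}
u\ge c|x|^2-Cx_n^{2-\alpha},
\end{equation}
by comparing $u$ with a multiple of
$$(|x|-g)_+^2-\eps^2|x|^2,\qquad g=K\big(d^{1-\alpha/2}+x_n^{1-\alpha/2}\big).$$
Since $\alpha>0$, the power $1-\alpha/2$ is strictly concave. This makes the first term strictly convex where it is positive, although its Hessian degenerates as $|x|-g\to0$. The second term forces $|x|-g>\eps|x|$ at a contact point. There we gain convexity of order $\eps$ at a cost of order $\eps^2$. Once \eqref{key0} is known, the theorem follows from two short standard arguments.

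The closest precedent is \cite[Lemma 3.2 and Proposition 3.5]{S2}. For bounded right hand sides, Savin uses there the barrier $|x'|^2\big(1-(x_n|x'|^{-3/2})^\gamma\big)_+$ to obtain a pointwise $C^{1,1/3}$ estimate. We take from that work the idea of a homogeneous barrier that needs to be a subsolution only where it is positive. The arguments of Section \ref{s4} are versions of ones in \cite[Section 3]{S2} and \cite[Section 3]{SZ}. The new ingredient is the barrier above, which reaches the critical homogeneity for every $\alpha\in(0,1)$ and so makes these preliminary arguments sufficient. The method does not cover the case $\alpha=0$ of \cite{S1}, and we do not revisit the results of \cite{SZ} for $\alpha\ge1$.

Section \ref{s2} contains a pointwise form of Theorem \ref{main} and two elementary lemmas. We prove \eqref{key0} in Section \ref{s3} and complete the proof in Section \ref{s4}.

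\section{Statement of main results}\label{s2}

We write $x=(x',x_n)$, $t_+=\max\{t,0\}$ and
$$U(x):=|x'|^2+|x_n|^{2-\alpha}.$$
Inequalities for $\det D^2u$ are meant in the Aleksandrov sense, as inequalities for the measure $E\mapsto|\partial u(E)|$. As in \cite{SZ}, at a boundary point $\nabla u(x_0)$ is the slope of a supporting plane at $x_0$ such that no $\nabla u(x_0)+\sigma\nu_{x_0}$ with $\sigma>0$ is a supporting slope there.

Fix $\alpha,\rho\in(0,1)$. Let $\Om$ be an open convex set with
\begin{equation}\label{H1}
B_\rho(\rho e_n)\subset\Om\subset\{x_n>0\}\cap B_{1/\rho},
\end{equation}
and let $u\in C(\Ob)$ be a convex function such that
\begin{gather}
u\ge0,\quad u(0)=0,\quad\text{and there is no }\sigma>0\text{ with }u\ge\sigma x_n\text{ in }\Om,\label{H2}\\
\mu|x|^2\le u\le\mu^{-1}|x|^2\quad\text{on }\partial\Om\cap\{x_n\le\rho\},\label{H3}\\
\lambda x_n^{-\alpha}\le\det D^2u\le\Lambda d^{-\alpha}\quad\text{in }\Om\cap\{x_n<\rho\}.\label{H4}
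\end{gather}
Note that $d\le x_n$ in $\Om$. From now on, positive constants $c,C,c_i,C_i$ depend only on $n,\alpha,\lambda,\Lambda,\mu,\rho$.

\begin{thm}\label{local}
If \eqref{H1}--\eqref{H4} hold, then for some $c_0\in(0,1)$,
$$c_0U\le u\le c_0^{-1}U\quad\text{in }\Ob\cap\{x_n\le c_0\}.$$
\end{thm}

No regularity of $\partial\Om$ is required away from the origin. Condition \eqref{H4} holds whenever $\det D^2u\sim\delta^{-\alpha}$ for some function $d\le\delta\le x_n$. Thus, after halving $\rho$, the hypotheses also cover the continuous solutions in the two local versions of Theorem \ref{main} stated in \cite[Section 2]{SZ}.

\begin{proof}[Theorem \ref{local} implies Theorem \ref{main}]
Choose coordinates with $x_0=0$ and $\nu_{x_0}=e_n$, and subtract from $u$ its tangent plane at $0$. Then \eqref{H1} holds with $\rho$ controlled by $\operatorname{diam}\Om$ and $\|\partial\Om\|_{C^2}$. Conditions \eqref{H2} and \eqref{H3} hold by hypothesis, and \eqref{H4} holds because $d\le x_n$.

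Let $h\le c_0^3$ and $x\in\Ob$. If $U(x)<c_0h$, then $x_n<c_0$, and so $u(x)<h$. Conversely, let $u(x)<h$. Then $x_n\le c_0$, since otherwise convexity and $u(0)=0$ would give
$$u(x)\ge u(c_0x/x_n)\ge c_0^{3-\alpha}\ge h.$$
Hence $U(x)<h/c_0$. Both inclusions follow with $c=c_0^3$.
\end{proof}

The equation is used only through the next two facts. Both are classical (see \cite{G}), and we include their proofs for completeness.

\begin{lem}\label{touch}
Let $u$ be convex with $\det D^2u\le F$ near a point $y$, where $F$ is continuous. Suppose that $\phi$ is $C^2$ near $y$, that $D^2\phi(y)>0$, and that $\phi-u$ has a local maximum at $y$. Then $\det D^2\phi(y)\le F(y)$.
\end{lem}

\begin{proof}
We may assume $\phi(y)=u(y)$. Let $Q$ be the second order Taylor polynomial of $\phi$ at $y$ minus $2\eta|x-y|^2$, with $\eta>0$ so small that $Q$ is convex. Then $u\ge Q+\eta|x-y|^2$ in a small ball $B$ centered at $y$. The nonempty open sets $E_\tau=B\cap\{u<Q+\tau\}$ shrink to $y$ as $\tau\downarrow0$, and $u=Q+\tau$ on $\partial E_\tau$ for small $\tau$. If $L$ is tangent to $Q+\tau$ at $z\in E_\tau$, then $u-L$ is negative at $z$ and nonnegative on $\partial E_\tau$, so it has a minimum in $E_\tau$. Thus $\nabla Q(E_\tau)\subset\partial u(E_\tau)$, which gives $|E_\tau|\det D^2Q\le\int_{E_\tau}F$. Divide by $|E_\tau|$, let $\tau\to0$, and then let $\eta\to0$.
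\end{proof}

\begin{lem}\label{vol}
Let $\Gamma$ be the interior of the convex hull of an $(n-1)$-dimensional disc and a point outside its hyperplane. If $u$ is convex, $0\le u\le H$ and $\det D^2u\ge m>0$ in $\Gamma$, then $m|\Gamma|^2\le C(n)H^n$.
\end{lem}

\begin{proof}
Write $\Gamma=T\Gamma_0$, where $T$ is affine and $\Gamma_0$ is a fixed cone, and fix a ball $B\Subset\Gamma_0$. The function $\tilde u=u\circ T$ satisfies $\det D^2\tilde u\ge m(|\Gamma|/|\Gamma_0|)^2$, and its subgradients in $B$ have length at most $C(n)H$. Hence $m(|\Gamma|/|\Gamma_0|)^2|B|\le|\partial\tilde u(B)|\le C(n)H^n$.
\end{proof}

\section{Proof of Theorem \ref{local} (I): the barrier}\label{s3}

We assume \eqref{H1}--\eqref{H4} for the rest of the paper.

\begin{prop}\label{barrier}
There is $C_1\ge1$ such that
\begin{equation}\label{key}
|x|^2\le C_1\big(u(x)+x_n^{2-\alpha}\big)\quad\text{in }\Ob\cap\{x_n\le\rho\}.
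\end{equation}
\end{prop}

\begin{proof}
Set
$$\beta:=1-\frac\alpha2,\qquad\kappa:=\frac{1-\beta}{\beta}\in(0,1),\qquad\eps:=\frac\kappa8,$$
and fix $K\ge\rho^{-2}$ with $(2\mu\eps^2)^n\beta^2K^2>\Lambda$. Define
$$g:=K(d^\beta+x_n^\beta),\qquad w:=\mu\big[(|x|-g)_+^2-\eps^2|x|^2\big].$$
We claim that $w\le u$ in $\Ob\cap\{x_n\le\rho\}$. Since $g\le2Kx_n^\beta$, the claim gives
$$|x|-2Kx_n^\beta\le(|x|-g)_+\le\sqrt{u/\mu}+\eps|x|,$$
and \eqref{key} follows because $2\beta=2-\alpha$.

On $\partial\Om\cap\{x_n\le\rho\}$ we have $w\le\mu|x|^2\le u$. On $\Ob\cap\{x_n=\rho\}$ we have $g\ge K\rho^\beta\ge1/\rho\ge|x|$, so $w\le0\le u$. Therefore, if the claim fails, $w-u$ attains a positive maximum at a point $y\in\Om\cap\{x_n<\rho\}$. Put $r=|y|$. Since $w(y)>u(y)\ge0$,
\begin{equation}\label{gap}
r-g(y)>\eps r.
\end{equation}

We first replace $w$ by a smooth function. Let $z\in\partial\Om$ be a point nearest to $y$, and let
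$$\ell(x):=(x-z)\cdot\frac{y-z}{|y-z|}.$$
A supporting hyperplane of $\Om$ at $z$ is tangent to the ball $B_{d(y)}(y)\subset\Om$, so it is $\{\ell=0\}$. Hence $d\le\ell$ in $\Om$, with equality at $y$. Let
$$g_1:=K\ell^\beta,\qquad g_2:=Kx_n^\beta,\qquad\phi:=\mu\big[(|x|-g_1-g_2)^2-\eps^2|x|^2\big].$$
Near $y$ the function $\phi$ is smooth, and $0<|x|-g_1-g_2\le|x|-g$ by \eqref{gap}. So $\phi\le w$ near $y$, with equality at $y$, and $\phi-u$ has a local maximum at $y$.

Next we compute $D^2\phi$ at $y$. For a unit vector $\xi$, put $a=\xi\cdot y/r$ and $b_i=\xi\cdot\nabla g_i(y)$. At $y$,
$$\partial_{\xi\xi}|x|=\frac{1-a^2}{r},\qquad\partial_{\xi\xi}g_i=-\kappa\,\frac{b_i^2}{g_i},\qquad 0<g_i<r.$$
Using \eqref{gap} and $\eps,\kappa<1$, we find
\begin{align*}
\frac{\phi_{\xi\xi}}{2\mu}
&=(a-b_1-b_2)^2+(r-g)\Big(\frac{1-a^2}{r}+\kappa\frac{b_1^2}{g_1}+\kappa\frac{b_2^2}{g_2}\Big)-\eps^2\\
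&\ge\eps\kappa\,(\Sigma+1-a^2)-\eps^2,
\end{align*}
where $\Sigma:=(a-b_1-b_2)^2+b_1^2+b_2^2$. We have $b_1^2\le\Sigma$, and $a^2\le3\Sigma$ by the Cauchy--Schwarz inequality. As $a^2\le1$, it follows that
$$\Sigma+1-a^2\ge\frac{a^2+b_1^2}{4}+\frac{1-a^2}{4}=\frac{1+b_1^2}{4}.$$
Since $\eps\kappa=8\eps^2$, we obtain $\phi_{\xi\xi}\ge2\mu\eps^2(1+b_1^2)$, that is,
$$D^2\phi(y)\ge2\mu\eps^2\big(I+\nabla g_1(y)\otimes\nabla g_1(y)\big).$$
Finally, $|\nabla g_1(y)|^2=\beta^2K^2d(y)^{2\beta-2}=\beta^2K^2d(y)^{-\alpha}$. Thus $D^2\phi(y)>0$ and
$$\det D^2\phi(y)\ge(2\mu\eps^2)^n\beta^2K^2d(y)^{-\alpha}>\Lambda\,d(y)^{-\alpha}.$$
This contradicts \eqref{H4} and Lemma \ref{touch}, and the claim is proved.
\end{proof}

\section{Proof of Theorem \ref{local} (II): growth from the tangent plane}\label{s4}

We first use \eqref{H2} to find, at each small height, one point where $u$ is small.

\begin{lem}\label{point}
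There are constants $M$ and $t_0>0$, with $t_0^{1-\alpha}\le\rho$, such that for each $t\in(0,t_0]$ some $y\in\Om$ satisfies
$$y_n=t,\qquad u(y)\le Mt^{2-\alpha}.$$
\end{lem}

\begin{proof}
Define $A$, $M$ and $t_0$ by
$$C_1^{1-n}(2-\alpha)(1-\alpha)A=3\Lambda,\qquad M=2A+3,\qquad(M+1)\,t_0^{1-\alpha}=\rho/C_1.$$
In particular $t_0\le t_0^{1-\alpha}\le\rho$. For $t\le t_0$ consider the cap
$$D:=\{|x|^2<\rho x_n,\ x_n<t\}.$$
In $\overline D$ we have $|x-\rho e_n|^2\le\rho^2-\rho x_n\le(\rho-x_n/2)^2$. By \eqref{H1}, $\overline D\subset\Om\cup\{0\}$ and $d\ge x_n/2$ in $D$. Hence $\det D^2u\le2\Lambda x_n^{-\alpha}$ in $D$. The function
$$v:=\frac{|x'|^2}{2C_1}+Ax_n^{2-\alpha}+t^{1-\alpha}x_n$$
satisfies $D^2v>0$ and $\det D^2v=3\Lambda x_n^{-\alpha}$ in $D$. By Lemma \ref{touch}, $v-u$ has no local maximum in $D$. Moreover, \eqref{key} gives
\begin{equation}\label{half}
v\le\tfrac12\big(u+Mt^{1-\alpha}x_n\big)\quad\text{in }\overline D.
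\end{equation}

Suppose that the conclusion fails for $t$. Then $u\ge Mt^{1-\alpha}x_n$ on the flat part of $\partial D$. The same holds on the spherical part, where $|x|^2=\rho x_n$ and \eqref{key} yields
$$u\ge\big(\rho/C_1-t^{1-\alpha}\big)x_n\ge Mt^{1-\alpha}x_n.$$
By \eqref{half}, $v\le u$ on $\partial D$, and therefore $u\ge v\ge t^{1-\alpha}x_n$ in $D$. Any $x\in\Om$ satisfies $sx\in D$ for small $s>0$, so convexity gives $u(x)\ge u(sx)/s\ge t^{1-\alpha}x_n$. This contradicts \eqref{H2}.
\end{proof}

\begin{prop}\label{upper}
We have $u\le C_2U$ in $\Ob\cap\{x_n\le t_0/2\}$.
\end{prop}

\begin{proof}
Let $x$ belong to this set, and note that $|x|^2\le U(x)$. If $x_n=0$, then $x\in\partial\Om$ and \eqref{H3} applies. Otherwise, take $y$ from Lemma \ref{point} with $t=2x_n$. By \eqref{key},
$$u(y)+|y|^2\le Cx_n^{2-\alpha}.$$
Let $s\ge0$ be the largest number for which $z=x+s(x-y)$ lies in $\Ob$. Then $z\in\partial\Om$ and $0\le z_n=(1-s)x_n\le\rho$. So $s\le1$ and $|z|\le2|x|+|y|$. Since $x$ lies on the segment from $y$ to $z$, convexity and \eqref{H3} give
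$$u(x)\le\max\{u(y),\mu^{-1}|z|^2\}\le C_2U(x).\qedhere$$
\end{proof}

The lower bound in \eqref{H4} enters only in the last step.

\begin{prop}\label{lower}
We have $u\ge c_1x_n^{2-\alpha}$ in $\Ob\cap\{x_n\le t_0/2\}$.
\end{prop}

\begin{proof}
Let $y\in\Ob$ with $0<t:=y_n\le t_0/2$, and put $s=\theta t$, where $\theta\in(0,1/2)$ will be fixed below. On the disc
$$\Delta:=\{x_n=s,\ |x'|^2\le s^{2-\alpha}\}$$
we have $|x|^2\le2s^{2-\alpha}<2\rho x_n$. Hence $\Delta\subset B_\rho(\rho e_n)\subset\Om$, and $u\le2C_2s^{2-\alpha}$ on $\Delta$ by Proposition \ref{upper}. Let $\Gamma$ be the interior of the convex hull of $\Delta$ and $y$. Then $\Gamma\subset\Om\cap\{x_n<t\}$, and in $\Gamma$
$$0\le u\le H:=\max\{u(y),2C_2s^{2-\alpha}\},\qquad\det D^2u\ge\lambda t^{-\alpha}.$$
The cone has height at least $t/2$, so $|\Gamma|^2\ge c(n)s^{(2-\alpha)(n-1)}t^2$. Lemma \ref{vol} gives
$$H^n\ge c\,s^{(2-\alpha)(n-1)}t^{2-\alpha}=c\,\theta^{\alpha-2}\big(s^{2-\alpha}\big)^n,$$
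with $c$ independent of $\theta$. Fix $\theta$ so small that $c\,\theta^{\alpha-2}>(2C_2)^n$. Then $H>2C_2s^{2-\alpha}$, and consequently $u(y)=H>2C_2\theta^{2-\alpha}t^{2-\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
In $\Ob\cap\{x_n\le t_0/2\}$, Propositions \ref{barrier} and \ref{lower} give
$$U\le C_1u+(C_1+1)x_n^{2-\alpha}\le Cu,$$
and Proposition \ref{upper} gives $u\le C_2U$. This proves Theorem \ref{local}, and with it Theorem \ref{main}.
\end{proof}

\end{document}
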